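\documentclass[preprint,12pt]{elsarticle}

\biboptions{numbers,sort&compress}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand\beq{\begin{equation}}
\newcommand\eeq{\end{equation}}
\newcommand\bb{\mathbb}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\begin{frontmatter}

\title{Sharp chaotic discretization theorems for forced coupled oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact threshold of chaos for the volume-preserving Ziegler map, a four-dimensional discrete model of two forced coupled oscillators. If the amplitude of the force lies outside an explicit closed interval, the map has a horseshoe, so that it is Li-Yorke chaotic together with all nearby maps. If the amplitude lies in the interval, no two bounded orbits form a Li-Yorke pair. Without assuming volume preservation, we determine all the Ziegler maps that become chaotic under an arbitrarily weak force. As a special case, the kicked harmonic oscillator has a horseshoe for every rotation angle outside $\pi\bb{Z}$ and every nonzero kick. The proof extends Ushiki's theorem on saddle connections to degenerate fixed points of area-preserving maps. We also show that a theorem of Disca and Coscia, asserting chaos for large coupling, is false as stated: in that regime the force must grow linearly with the coupling.
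\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec_intro}
Since the paper \cite{LY} of Li and Yorke, uncountable scrambled sets have been a standard test of chaos for discrete systems. For non-invertible maps they are often obtained from a snap-back repeller \cite{Marotto}. They also follow from positive topological entropy \cite{BGKM}, which for smooth surface diffeomorphisms is equivalent to the presence of a horseshoe \cite{Katok}.

Disca and Coscia \cite{DC} recently studied Li-Yorke chaos for the map $f \colon \bb{R}^4 \to \bb{R}^4$ given by
\beq\label{map}
\begin{cases}
x_{n+1} = (1 + \varepsilon_1) y_n + \varepsilon_2 x_n \\
y_{n+1} = \alpha x_n + \beta z_n + \gamma \sin x_n \\
z_{n+1} = (1 + \varepsilon_1) \omega_n \\
\omega_{n+1} = -y_{n+1} - \sigma x_n \,,
\end{cases}
\eeq
which arises by iterating the vector field of two forced coupled oscillators. For $\varepsilon_1 = \varepsilon_2 = 0$ it is called the Ziegler map. Their main theorem \cite[Theorem 3]{DC} asserts chaos for $|\beta| > 1/\sqrt2$, small $\varepsilon_1, \varepsilon_2 > 0$ and large $|\sigma|$, and leaves the Ziegler map itself open. We will see that in this regime there is in fact no Li-Yorke pair.

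Our goal is a condition that is both necessary and sufficient. The Ziegler map preserves volume exactly when $|\beta\sigma| = 1$. Suppose that this holds and that $\alpha \ge \beta$ (if $\alpha < \beta$, replace $\gamma$ by $-\gamma$ below), and put
\[
\Delta = \max\{ |\alpha - \beta| - 1 - \beta\sigma \,, 0 \} \,, \qquad \kappa = -\min_{x \ne 0} \frac{\sin x}{x} \approx 0.217 \,.
\]
We prove in Theorem \ref{theo_main} that the map has a horseshoe if and only if
\[
\gamma < -\Delta \qquad \text{or} \qquad \gamma > \Delta/\kappa \,,
\]
and that otherwise it has no Li-Yorke pair of bounded orbits.

The Ziegler map reduces to a planar family that contains the standard map, the kicked Harper map and the kicked harmonic oscillator, or web map \cite{ZSUC}. Several results are known for such maps. Chaos for large force follows from the anti-integrable limit \cite{AA}. Near integrable limits one can compute the splitting of separatrices, as in \cite{Gelfreich} for the standard map and in \cite{BGM} for generalized standard maps. Non-perturbative results rest on the theorem of Ushiki \cite{Ushiki} that entire diffeomorphisms have no connections between hyperbolic saddles; see \cite{Fontich, BW} for the passage from broken connections to chaos. The closest work is that of Oliveira \cite{Oliveira}, who obtains positive topological entropy for the standard map at every positive parameter except the one where a fixed point degenerates. Positive metric entropy of the standard map at large parameters is proved in the preprints \cite{OpenAI, Slijepcevic}. We claim no novelty for the standard map, which occupies only the lines $\beta\sigma = 1$, $|\alpha - \beta| = 2$ of the family.

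Arguments of this kind start from a known hyperbolic point. In our family there may be none at hand, as for a weakly kicked oscillator with irrational frequency. Moreover, the phase space has infinite area, and a statement for all parameters must allow arbitrarily degenerate periodic points. We deal with these difficulties by proving Ushiki's theorem for degenerate points and combining it with the theory of zero entropy surface maps of Franks and Handel \cite{FH} and of Le Calvez and Tal \cite{LT1, LT2}. The outcome is a general criterion, Theorem \ref{theo_planar}, whose dynamical conditions involve only fixed points and the behavior at infinity. To our knowledge this criterion and the exact threshold are new.

Section \ref{sec_prel} contains the definitions, the results quoted from the literature and the reduction of \eqref{map} to a scalar recurrence. Section \ref{sec_reg} treats the parameters without chaos. Section \ref{sec_theo} proves the main theorems through a sequence of lemmas, and Section \ref{sec_concl} lists what remains open.

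\section{Mathematical preliminaries}\label{sec_prel}
\begin{defi}
Two points $p, q$ form a \emph{Li-Yorke pair} for a map $f$ if
\[
\liminf_{n \to +\infty} |f^n(p) - f^n(q)| = 0 < \limsup_{n \to +\infty} |f^n(p) - f^n(q)| \,.
\]
The pair is \emph{bounded} if both forward orbits are bounded. The map is \emph{Li-Yorke chaotic} if some uncountable set has the property that any two of its points form a Li-Yorke pair.
\end{defi}
\begin{defi}
A diffeomorphism of $\bb{R}^d$ has \emph{positive entropy} if its restriction to some compact invariant set has positive topological entropy. A \emph{horseshoe} is a compact hyperbolic set of an iterate, on which that iterate is conjugate to a full shift on at least two symbols.
\end{defi}
A horseshoe gives positive entropy and Li-Yorke chaos with bounded orbits, and it persists under perturbations that are $C^1$-small near its orbit. We use two converse statements. The second is applied to the plane by modifying the map outside a large disk, since Katok's horseshoes can be taken near the given compact set \cite[Theorem S.5.9]{KH}.
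\begin{theo}[\cite{BGKM, Katok}]\label{theo_K}
A diffeomorphism with positive entropy is Li-Yorke chaotic on a compact invariant set. A smooth orientation-preserving diffeomorphism of $\bb{R}^2$ with positive entropy has a horseshoe.
\end{theo}
The next result is \cite[Theorem M]{LT1}; its smooth version is due to \cite{FH}.
\begin{theo}[Franks-Handel; Le Calvez-Tal]\label{theo_FH}
Consider an orientation-preserving homeomorphism of the sphere with zero entropy and no wandering points. There is a family of pairwise disjoint invariant open annuli without fixed points such that, for every point outside their union, each of the $\alpha$- and $\omega$-limit sets lies in a single component of the fixed point set.
\end{theo}
There is a \emph{Birkhoff connection} from $p$ to $q$ if every neighborhood of $p$ has a positive iterate meeting any given neighborhood of $q$. Two points are in the same \emph{Birkhoff class} if they lie on a common cycle of connections. A \emph{topological horseshoe} in the sense of \cite{LT2} is, in particular, a compact set $Y$, invariant under an iterate, for which the restricted iterate has a compact extension with fibers of bounded cardinality that factors onto a full shift on at least two symbols. The following is contained in \cite[Theorems A and B]{LT2}.
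\begin{theo}[Le Calvez-Tal]\label{theo_LT}
Consider a homeomorphism of the open annulus, isotopic to the identity and without topological horseshoes, and fix a lift. Let $\mathcal N$ be the set of points with non-empty $\omega$-limit set. Every $w \in \mathcal N$ has a rotation number $\rot(w)$. The function $\rot$ is continuous on the set of non-wandering points of $\mathcal N$. It is constant on the intersection of $\mathcal N$ with any Birkhoff class of the sphere map obtained by adding the two ends.
\end{theo}
We need three more classical results.
\begin{theo}[Franks \cite{Franks}; see also \cite{BCL}]\label{theo_F}
An area-preserving homeomorphism of an open annulus of finite area, isotopic to the identity, has a periodic point if it has two recurrent points with different rotation numbers.
\end{theo}
\begin{theo}[Moser \cite{Moser}; see also \cite{Ortega}]\label{theo_M}
There are $l \in \bb{N}$ and $\epsilon > 0$ with the following property, for all $\theta_0 \in \bb{R}$ and $\delta \in (0,1)$. Suppose that the smooth map
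\[
(\theta, r) \mapsto \big( \theta + \theta_0 + \delta r + \delta f_1(\theta, r) \,, \ r + \delta f_2(\theta, r) \big) \,, \qquad (\theta, r) \in \bb{R}/\bb{Z} \times [1,2] \,,
\]
satisfies $\|f_i\|_{C^l} < \epsilon$, and that every essential Jordan curve meets its image. Then the map has an invariant graph over $\bb{R}/\bb{Z}$.
\end{theo}
\begin{theo}[Ax \cite{Ax}]\label{theo_Ax}
Let $r \ge 1$ and let $Y_1, \dots, Y_r \in t\,\bb{C}[[t]]$ be linearly independent over $\bb{Q}$. Then $\bb{C}(Y_1, \dots, Y_r, e^{Y_1}, \dots, e^{Y_r})$ has transcendence degree at least $r+1$ over $\bb{C}$.
\end{theo}

We now turn to \eqref{map}. Throughout the paper $c = 1 + \varepsilon_1 \ne 0$ and $\beta\sigma \ne 0$. We set
\beq\label{abk}
\begin{gathered}
a = c(\alpha - \beta) \,, \qquad b = c^2 \beta\sigma \,, \qquad k = c\gamma \,, \\
P(\lambda) = \sum_{j=0}^4 P_j \lambda^j = \lambda^4 - \varepsilon_2 \lambda^3 - a\lambda^2 - c\beta\varepsilon_2 \lambda + b \,.
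\end{gathered}
\eeq
\begin{prop}\label{prop_red}
The map $(x_0, y_0, z_0, \omega_0) \mapsto (x_0, x_1, x_2, x_3)$ is a bi-Lipschitz diffeomorphism of $\bb{R}^4$, and it transforms \eqref{map} into
\beq\label{rec4}
\sum_{j=0}^4 P_j x_{n+j} = k \sin x_{n+2} \,.
\eeq
Hence $f$ is a diffeomorphism with Jacobian $b$. If $\varepsilon_2 = 0$, both $(x_{2n})$ and $(x_{2n+1})$ solve
\beq\label{rec2}
\xi_{n+1} + b\,\xi_{n-1} = a\xi_n + k \sin \xi_n \,,
\eeq
and $f^2$ is smoothly conjugate to $H \times H$, where $H(u,v) = (v \,, av + k \sin v - bu)$.
\end{prop}
\begin{proof}
From \eqref{map} we get
\[\begin{split}
x_{n+2} - \varepsilon_2 x_{n+1} &= c(\alpha x_n + \beta z_n + \gamma \sin x_n) \,, \\
z_{n+2} &= -(x_{n+2} - \varepsilon_2 x_{n+1}) - c\sigma x_n \,.
\end{split}\]
Inserting the second identity in the first, written at time $n+2$, gives \eqref{rec4}. The change of variables is triangular, with constant diagonal $1, c, c\beta, c^2\beta$ and Lipschitz off-diagonal terms. The other claims follow from \eqref{rec4}.
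\end{proof}
\begin{rem}\label{rem_sym}
The substitution $\xi_n \to (-1)^n \xi_n$ changes $(a,k)$ into $(-a,-k)$ in \eqref{rec2}, and conjugates the corresponding maps $H^2$ by an isometry.
\end{rem}

\section{Regular regimes for the Ziegler map}\label{sec_reg}
Put $m_P = \min_{|\lambda| = 1} |P(\lambda)|$ and $M_P = \sum_j |P_j|$. The first result follows the pattern of the circle criterion of control theory.
\begin{prop}\label{prop_small}
If $k = 0$ or $|k| < m_P$, then \eqref{map} has no Li-Yorke pair, bounded or not.
\end{prop}
\begin{proof}
If $k = 0$ the map is linear, and its Jordan form shows that $\liminf |f^n(p)| = 0$ implies $f^n(p) \to 0$.

Let $|k| < m_P$, let $d_n$ be the difference of two solutions of \eqref{rec4}, and put $D_n = |(d_n, \dots, d_{n+3})|$. We have $|\sum_j P_j d_{n+j}| \le |k| |d_{n+2}|$. Let $e_n = d_n$ for $0 \le n \le N+3$ and $e_n = 0$ otherwise. By Parseval's identity,
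\[
m_P \|e\|_{\ell^2} \le \Big\| \sum_j P_j e_{\cdot + j} \Big\|_{\ell^2} \le |k| \|e\|_{\ell^2} + C (D_0 + D_N) \,,
\]
with $C$ independent of $N$. If $\liminf D_N = 0$, it follows that $\sum_{n \ge 0} d_n^2 < \infty$, so $D_n \to 0$.
\end{proof}
\begin{rem}\label{rem_false}
If the other parameters are fixed, $m_P \to \infty$ as $|\sigma| \to \infty$. So for large $|\sigma|$ the map is not Li-Yorke chaotic, contrary to \cite[Theorem 3]{DC}. The argument given there needs a snap-back repeller, which an injective map cannot have.
\end{rem}
From now on, when $|b| = 1$ we write
\beq\label{Delta}
\Delta = \max\{ |a| - 1 - b \,, 0 \} \,, \qquad g(x) = \Delta x + k \sin x \,.
\eeq
\begin{prop}\label{prop_lyap}
Let $\varepsilon_2 = 0$. The map \eqref{map} has no bounded Li-Yorke pair in either of the following cases:
\begin{enumerate}
\item[(i)] $|b| = 1$, $a \ge 0$ and $-\Delta \le k \le \Delta/\kappa$;
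\item[(ii)] $a = 1 + b$ and $|k| < 2\,\big|1 - |b|\big|$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume $k \ne 0$. It suffices to show that $(\xi_{2n})$ and $(\xi_{2n+1})$ converge for every solution of \eqref{rec2} that is bounded for $n \ge 0$. Indeed, every bounded forward orbit of $f^4$ then converges. Since $f$ is a homeomorphism, two such orbits of $f$ are either asymptotic or stay at a positive distance. We use the fact that a bounded real sequence converges if its increments tend to zero and its limit points lie in a discrete set. Put $v_n = \xi_n - \xi_{n-1}$.

(i) Here $\Delta > 0$, so $a = \Delta + 1 + b$. Moreover $x g(x) \ge 0$ for all $x$, and the zeros of $g$ are isolated. If $b = 1$, then $v_{n+1} - v_n = g(\xi_n)$ and
\[
\xi_n v_{n+1} - \xi_{n-1} v_n = v_n^2 + \xi_n g(\xi_n) \,.
\]
Summing gives $v_n \to 0$, hence $g(\xi_n) \to 0$, and $\xi_n$ converges. If $b = -1$, then $\xi_{n+1} - \xi_{n-1} = g(\xi_n)$ and
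\[
\xi_{n+1}\xi_n - \xi_n \xi_{n-1} = \xi_n g(\xi_n) \ge \frac{g(\xi_n)^2}{\Delta + |k|} \,.
\]
Summing gives $g(\xi_n) \to 0$, so both subsequences converge.

(ii) Now $v_{n+1} - b v_n = k \sin \xi_n$. By Taylor's formula,
\[\begin{split}
|v_{n+1} \sin \xi_n + \cos \xi_{n+1} - \cos \xi_n| &\le v_{n+1}^2/2 \,, \\
|v_n \sin \xi_n + \cos \xi_n - \cos \xi_{n-1}| &\le v_n^2/2 \,.
\end{split}\]
Multiply the recurrence by $v_{n+1}$ if $|b| < 1$, and by $v_n$ if $|b| > 1$. Summing, we see that $\big( |1 - |b|| - |k|/2 \big) \sum_{n \le N} v_n^2$ is bounded in $N$. Hence $v_n \to 0$ and $\sin \xi_n \to 0$, and $\xi_n$ converges.
\end{proof}

\section{Chaotic discretization theorems}\label{sec_theo}
In this section we show that the interval in Proposition \ref{prop_lyap}(i) is optimal. We work in the following class of maps.
\begin{defi}
A diffeomorphism $F$ of $\bb{R}^2$ is \emph{admissible} if it extends to a holomorphic automorphism of $\bb{C}^2$ with Jacobian $1$, and the fixed points of each iterate are isolated in $\bb{C}^2$.
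\end{defi}
Iterates and inverses of admissible maps are admissible. The \emph{trace} of a fixed point is the trace of the derivative there, and the point is \emph{elliptic} if its trace lies in $(-2,2)$.

The proof has two parts. Lemmas \ref{lem_flow}--\ref{lem_ushiki} show that an admissible map has only countably many heteroclinic points between non-elliptic fixed points. Lemmas \ref{lem_disk} and \ref{lem_twist} show that zero entropy and two different rotation numbers would force uncountably many. First we check that our maps belong to the class.

\begin{lem}[isolated periodic points]\label{lem_iso}
Let $k \ne 0$. Then $H$ is admissible if $b = 1$, and $H^2$ is admissible if $b = -1$.
\end{lem}
\begin{proof}
Only the isolation needs proof. If it fails, there is a periodic solution $(\xi_n(t))$ of \eqref{rec2} that depends holomorphically and non-trivially on a small parameter $t$. Choose among the functions $i(\xi_n(t) - \xi_n(0))$ a basis $Y_1, \dots, Y_r$ of their span over $\bb{Q}$. The field $\bb{C}(Y_1, \dots, Y_r)$ contains every $\xi_n$, hence every $\sin \xi_n$ by \eqref{rec2}. So every $e^{i\xi_n}$, and with it every $e^{Y_j}$, is algebraic over this field. This contradicts Theorem \ref{theo_Ax}.
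\end{proof}

In the next three lemmas $G$ is admissible and the origin is a fixed point of trace $2$. We write $O(R^\infty)$ for a quantity that is $O(R^N)$ for every $N$, and call a smooth germ \emph{flat} if its Taylor series vanishes.

\begin{lem}[interpolating flow]\label{lem_flow}
On a small disk around $0$ there is a smooth function $h = O(|w|^2)$, with Hamiltonian field $X$ and flow $\varphi^t$, such that $DX(0)$ is nilpotent, $G - \varphi^1$ is flat at $0$, and:
\begin{enumerate}
\item[(a)] $|\nabla h(w)| \ge |w|^\ell$ for some $\ell \ge 1$, and the level sets of $h$ have uniformly bounded length;
\item[(b)] $h^{-1}(0) \setminus \{0\}$ consists of finitely many arcs $\zeta(s)$, $s > 0$, where $\zeta(0) = 0$ and $\zeta$ is smooth and not flat at $s = 0$, and distinct arcs are separated by at least a power of $|w|$;
\item[(c)] along an orbit segment of duration $t$ contained in $\{|w| \ge \varrho\}$, each derivative of $\varphi^t$ is bounded by a constant times a power of $(1+t)/\varrho$.
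\end{enumerate}
If there is at least one arc in (b), the fixed point has index at most $0$.
\end{lem}
\begin{proof}
Since $DG(0)$ is unipotent, the Taylor series of $G$ is the time-one map of a real formal field with nilpotent linear part \cite{Takens}. At each order the formal flow is polynomial in $t$. It preserves area for integer $t$, hence for all $t$, so the field is Hamiltonian. Borel's lemma gives $h$. Up to a flat term,
\beq\label{displ}
G(w) - w = \Big( \int_0^1 D\varphi^t(w) \, dt \Big) X(w) \,,
\eeq
and the matrix has determinant $1$ at the origin.

As the fixed point is isolated in $\bb{C}^2$, the components of $G - \mathrm{id}$ generate an ideal containing a power of the maximal ideal. By \eqref{displ} and Nakayama's lemma, so do the partial derivatives of $h$ in the ring of smooth germs. This gives the gradient bound. By Tougeron's finite determinacy theorem \cite{Tougeron}, it also implies that $h$ becomes a polynomial after a smooth change of coordinates. The length bound then follows from Crofton's formula, and (b) from Puiseux's theorem. The degree of a planar gradient at such a singular point is $1$ minus half the number of arcs, and by \eqref{displ} it equals the index.

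For (c), use the frame $(X, \nabla h/|\nabla h|^2)$. It has determinant $\pm 1$ and norm $O(\varrho^{-\ell})$. Since the flow preserves $X$ and $dh$, the matrix of $D\varphi^t$ in this frame is upper triangular with unit diagonal. Its off-diagonal entry is additive along the orbit, and is $O(\varrho^{-2\ell})$ for $t \le 1$. Hence $\|D\varphi^t\| \le C(1+t)\varrho^{-4\ell}$. Each higher derivative solves the variational equation with a forcing term that is polynomial in the lower ones, so the claim follows by induction and variation of constants.
\end{proof}
We call the fixed point a \emph{degenerate center} if there are no arcs in (b), and a \emph{degenerate saddle} otherwise. Stability results for degenerate centers go back to \cite{Simo, AE}; we include a proof of the form we need.

\begin{lem}[degenerate centers]\label{lem_center}
A degenerate center is surrounded by invariant Jordan curves shrinking to it, and each of them encloses another periodic point. In particular, no other real orbit converges to it in forward or backward time.
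\end{lem}
\begin{proof}
Replacing $G$ by $G^{-1}$ if necessary, assume $h > 0$ off the origin. For small $E > 0$ the level $\{h = E\}$ is a closed orbit around $0$, of period $T(E)$. On it, $|w|$ is at least $C^{-1}E^{1/2}$ and, by the {\L}ojasiewicz inequality, at most a positive power of $E$. Put $\nu = 1/T$. By Lemma \ref{lem_flow}(a), $\nu(E) \ge E^\ell$ for small $E$. Also $\nu(E) \to 0$, because orbits of the nilpotent linear part do not wind around the origin. The mean value theorem gives a sequence $E_j \to 0$ with $\nu'(E_j) \ge E_j^\ell$.

Let $\Sigma(E)$ be the point of level $E$ on a fixed ray along which $h$ is not flat. It is a smooth function of a root of $E$. Introduce coordinates by $w = \varphi^{\theta T(E)}(\Sigma(E))$, $\theta \in \bb{R}/\bb{Z}$. Differentiating $\varphi^{T(E)}(\Sigma(E)) = \Sigma(E)$ gives
\[
T' X(\Sigma) = \Sigma' - D\varphi^{T}(\Sigma)\,\Sigma' \,.
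\]
By this identity and Lemma \ref{lem_flow}(a),(c), each derivative of $T$ and of the change of coordinates is bounded by a power of $1/E$. The same holds for the inverse change, since the Jacobian is $\pm T$. Therefore $G$ reads
\[
(\theta, E) \mapsto (\theta + \nu(E) \,, E) + O(E^\infty) \,,
\]
with the same estimate for every derivative of the remainder.

Set $E = E_j + E_j^K r$, $r \in [1,2]$, and $\delta_j = \nu'(E_j) E_j^K \ge E_j^{K + \ell}$. Then
\[
\nu(E) = \nu(E_j) + \delta_j r + O(E_j^{2K - C})
\]
in the $C^l$ norm, with $C$ independent of $K$. For $K$ fixed and large, $G$ has the form of Theorem \ref{theo_M} with $\|f_i\|_{C^l} \to 0$, and $\delta_j = o(\nu(E_j))$. The intersection property follows from area preservation. We obtain invariant curves with rotation numbers $\nu(E_j)(1 + o(1))$. These numbers are positive and tend to zero, so Theorem \ref{theo_F} applies in the punctured disk bounded by any of the curves.
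\end{proof}

The sectorial picture at a degenerate saddle is classical \cite{DRR}, and holomorphic curves asymptotic to formal invariant curves are constructed in \cite{LRRS}. We need curves that are bounded on whole half-planes and that contain all convergent real orbits. We obtain them by the summation method used for inner equations in separatrix splitting (see, e.g., \cite{Gelfreich}).

\begin{lem}[degenerate saddles]\label{lem_saddle}
At a degenerate saddle there are finitely many injective entire maps $\psi \colon \bb{C} \to \bb{C}^2$, bounded on every right half-plane and satisfying $\psi(t+1) = G(\psi(t))$, whose images contain every real point $w \ne 0$ with $G^n(w) \to 0$.
\end{lem}
\begin{proof}
On an arc $\zeta$ we have $X(\zeta(s)) = v(s)\zeta'(s)$. Let $m$ be the order of $\zeta$ at $0$; to fix notation, suppose that it is attained by the first component. Then $v = X_1(\zeta)/\zeta_1'$ is smooth and $v(0) = 0$. The number $m v'(0)$ is an eigenvalue of $DX(0)$, so it vanishes. By Lemma \ref{lem_flow}(a), $v$ is not flat. Thus $v(s) \sim v_0 s^{q+1}$ with $q \ge 1$ and $v_0 \ne 0$, and
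\beq\label{radial}
|\varphi^{\pm1}(\zeta(s))| - |\zeta(s)| \sim \pm C v_0 s^{m+q} \,, \qquad C > 0 \,.
\eeq
Call the arc \emph{incoming} if $v_0 < 0$. On an incoming arc, the formal normal form of one-dimensional fields and Borel's lemma allow us to choose the parameter so that $v(s) = -s^{q+1}/(q + c_0 s^q)$ up to a flat term. Let $s(t) \sim t^{-1/q}$ be the inverse of $t = s^{-q} - c_0 \log s$. It is holomorphic on $\Pi = \{\Real t > t_0\}$ for large $t_0$. The arc carries a solution $\Gamma(t)$ of $X$ with $\Gamma(t) = \zeta(s(t)) + O(t^{-\infty})$ as $t \to +\infty$, and $\Gamma_1'(t) \sim c_1 t^{-\mu}$, where $c_1 \ne 0$ and $\mu = 1 + m/q$.

\emph{Step 1: convergent orbits follow an incoming arc.} Let $w_n = G^n(w) \to 0$ with $w \ne 0$ real. We claim that, for some incoming arc and some $\tau \in \bb{R}$,
\beq\label{asym}
w_n = \Gamma(n + \tau) + O(n^{-\infty}) \,.
\eeq
Call $n$ a \emph{record} if $|w_n| \ge |w_j|$ for all $j \ge n$. There are infinitely many records. Fix $A > 1$, let $n$ be a large record, and put $R = |w_n|$. The flow has no closed orbit near $0$, since such an orbit would cross an arc. By Lemma \ref{lem_flow}(a), $\varphi^t(w_n)$ leaves the region $\{R^A < |w| < R^{1/2}\}$ at a first time $t_* \le C R^{-A\ell}$. For $j + 1 \le t_*$ the errors $e_j = w_{n+j} - \varphi^j(w_n)$ satisfy
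\[
e_0 = 0 \,, \qquad e_{j+1} = D\varphi^1(\varphi^j(w_n))\, e_j + O(|e_j|^2) + O(R^\infty) \,.
\]
By Lemma \ref{lem_flow}(c), $|e_j| \le R^{-C_A} \max_{i<j} |e_i|^2 + O(R^\infty)$. Induction gives $e_j = O(R^\infty)$, uniformly for $j \le t_*$. Since $|w_{n+j}| \le R$, the exit takes place through the inner circle. Hence $|h(w_n)| \le C R^{2A}$.

As $A$ is arbitrary, $h(w_n) = O(|w_n|^\infty)$ along records. By the gradient bound, $w_n$ is then within $O(|w_n|^\infty)$ of an arc. By \eqref{radial} and $|w_{n+1}| \le |w_n|$, this arc is incoming. By \eqref{radial} again, $|w_{n-1}| > |w_n|$, so $n - 1$ is also a record. Consequently all large $n$ are records, and by Lemma \ref{lem_flow}(b) the arc is eventually independent of $n$.

Write $w_n = \Gamma(t_n) + O(t_n^{-\infty})$ with $t_n \to \infty$. Then $\Gamma(t_{n+1}) - \Gamma(t_n + 1) = O(t_n^{-\infty})$. The asymptotics of $\Gamma_1'$ give $t_{n+1} = t_n + 1 + O(t_n^{-\infty})$, and \eqref{asym} follows by summation.

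\emph{Step 2: a holomorphic solution.} Fix an incoming arc and put $J = 5\mu + 3$. Let $\tilde\zeta$ be a Taylor polynomial of $\zeta$, and let $u(t) = \tilde\zeta(s(t))$. We have $s(t+1) = \phi(s(t))$, where $\phi$ is the holomorphic time-one map of the normal form field. Since $G \circ \zeta - \zeta \circ \phi$ is flat, the holomorphic germ $G \circ \tilde\zeta - \tilde\zeta \circ \phi$ vanishes to any prescribed order once $\tilde\zeta$ is taken of high enough order. So we may assume that on $\Pi$
\[
G(u(t)) - u(t+1) = O(|t|^{-2J}) \,, \qquad DG(u(t))u'(t) - u'(t+1) = O(|t|^{-2J}) \,,
\]
that $u_1'(t) \sim c_1 t^{-\mu}$, and that $u(t) - \Gamma(t) = O(t^{-2J})$ for real $t$. Let
\[
Q(t) = \begin{pmatrix} u_1'(t) & 0 \\ u_2'(t) & 1/u_1'(t) \end{pmatrix} , \qquad \|Q(t)^{\pm1}\| = O(|t|^\mu) \,.
\]
The matrix $Q(t+1)^{-1} DG(u(t)) Q(t)$ has determinant $1$, entries $O(|t|^{2\mu})$ and first column $(1,0) + O(|t|^{\mu - 2J})$. It therefore equals $U(t) + O(|t|^{3\mu - 2J})$, where $U(t)$ is upper triangular with unit diagonal and has the same upper right entry.

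For $\psi = u + Q\eta$, the equation $\psi(t+1) = G(\psi(t))$ becomes
\beq\label{eta}
\eta(t+1) = U(t)\eta(t) + \mathcal E(t, \eta(t)) \,,
\eeq
where $\mathcal E = O(|t|^{3\mu - 2J})$ and $\partial_\eta \mathcal E = O(|t|^{3\mu - J})$ for $|\eta| \le |t|^{-J}$. The product $U(t)^{-1} \cdots U(t+j)^{-1}$ has norm $O(|t+j|^{2\mu+1})$. So, for functions with $|\eta(t)| \le |t|^{-J}$, equation \eqref{eta} is equivalent to
\beq\label{sum}
\eta(t) = -\sum_{j \ge 0} U(t)^{-1} \cdots U(t+j)^{-1} \mathcal E(t+j, \eta(t+j)) \,.
\eeq
Use the norm $\sup_\Pi |t|^J |\eta(t)|$. On its unit ball, the right side of \eqref{sum} has norm and Lipschitz constant at most $C \sup_\Pi \sum_j |t+j|^{-2} = O(1/t_0)$. For large $t_0$ the contraction principle gives a holomorphic solution $\eta$. The map $\psi$ is bounded on $\Pi$. The formula $\psi(t) = G^{-n}(\psi(t+n))$ extends it to an entire map, bounded on every right half-plane.

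By Cauchy's estimate, $\psi_1'(t) \sim c_1 t^{-\mu}$ as $\Real t \to +\infty$. For $t \ne t'$ this gives $\psi_1(t+n) - \psi_1(t'+n) \sim c_1 (t - t') n^{-\mu}$, so $\psi(t) \ne \psi(t')$.

\emph{Step 3: conclusion.} Let $w_n$ satisfy \eqref{asym}, and put
\[
\eta_n = Q(n+\tau)^{-1}\big(w_n - u(n+\tau)\big) = O(n^{\mu - 2J}) \,.
\]
For large $n$ this sequence solves \eqref{eta}, hence \eqref{sum}, at the points $t = n + \tau$. The contraction estimate also holds for sequences on this set. Thus $\eta_n = \eta(n+\tau)$ for large $n$, and $w = \psi(\tau)$.
\end{proof}

The next lemma is Ushiki's theorem \cite{Ushiki} when both points are hyperbolic, and the reduction to Liouville's theorem is his idea.

\begin{lem}[absence of connections]\label{lem_ushiki}
Let $p_+$, $p_-$ be real non-elliptic fixed points of an admissible map $G$, possibly equal. Only countably many real points $w$ satisfy $G^n(w) \to p_\pm$ as $n \to \pm\infty$.
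\end{lem}
\begin{proof}
Replacing $G$ by $G^2$, we may assume that both traces are at least $2$. By Lemma \ref{lem_center} we may assume that neither point is a degenerate center.

The real points converging to $p_+$, other than $p_+$, lie on finitely many injective entire curves $\psi_+$ with $G \circ \psi_+ = \psi_+ \circ A_+$. If $p_+$ is hyperbolic, $\psi_+$ is Poincar\'e's parametrization of the stable manifold and $A_+(t) = \lambda_+ t$ with $0 < \lambda_+ < 1$. Otherwise $\psi_+$ comes from Lemma \ref{lem_saddle} and $A_+(t) = t + 1$. From $G^{-1}$ we get in the same way curves $\psi_-$ for $p_-$, with $G \circ \psi_- = \psi_- \circ A_-$. Here either $A_-(t) = \lambda_- t$ with $\lambda_- > 1$, or $A_-(t) = t+1$ and $\psi_-$ is bounded on every left half-plane.

Suppose that for some pair of curves the analytic set
\[
\{ (t, t') \in \bb{C}^2 \colon \psi_+(t) = \psi_-(t') \}
\]
is uncountable. Both projections are injective on it, so it has a one-dimensional irreducible component, which is the graph of an injective holomorphic function $\chi$ on a domain $\Omega \subset \bb{C}$. The graph is closed, so $\chi \to \infty$ at every finite boundary point of $\Omega$. Rad\'o's theorem says that a continuous function that is holomorphic off its zero set is holomorphic. Applied to $1/\chi$ extended by zero, away from the possible zero of $\chi$, it shows that $\chi$ is meromorphic on $\bb{C}$. Being injective, $\chi$ is a M\"obius transformation, and $\psi_+ = \psi_- \circ \chi$.

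If $\chi(\infty)$ is finite, then $\psi_+$ is bounded. Otherwise $\chi$ is affine and conjugates $A_+$ to $A_-$. This forces $A_\pm(t) = t + 1$ and $\chi(t) = t + \mathrm{const}$. Then $\psi_+$ is bounded on right and on left half-planes, hence on $\bb{C}$. In both cases $\psi_+$ is constant, a contradiction.
\end{proof}

The \emph{filling} of a connected open set $U \subset \bb{R}^2$ is the union of the interiors of the Jordan curves in $U$. It is an open topological disk containing $U$, with boundary contained in $\partial U$. It is bounded if $U$ is bounded, and invariant if $U$ is invariant. Below, the orbit of a set is the union of all its forward and backward iterates.

\begin{lem}[trapped periodic points]\label{lem_disk}
Let $F$ be admissible. Let $V$ be a bounded connected open set, invariant under an iterate of $F$ and containing two periodic points. If $\overline V$ has a neighborhood with bounded orbit, then $F$ has positive entropy.
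\end{lem}
\begin{proof}
Suppose not, and let $G$ be an iterate that preserves $V$ and fixes the two points. Filling the $G$-orbit of a small connected neighborhood of $\overline V$, we obtain a bounded invariant open disk $W \supset \overline V$. It contains finitely many fixed points of $G$. Blow up each elliptic one to its circle of directions, and glue in a disk on which the map is the cone over the circle map. On this disk the map is conjugate to a non-trivial rotation. Finally, compactify by one point $\infty$.

We obtain an orientation-preserving homeomorphism of a sphere with finitely many fixed points. It has no wandering points, by Poincar\'e recurrence in $W$. It has zero entropy by the variational principle, since each ergodic measure sits at $\infty$, sits on a glued disk, or is an invariant measure of $G|_{\overline W}$.

Let $Z$ be the complement of the annuli of Theorem \ref{theo_FH}, and let $\hat V$ be the connected open set corresponding to $V$. A non-fixed point of $Z \cap \hat V$ converges to fixed points in both time directions. These limits differ from $\infty$, because $\overline V \subset W$. They also differ from the centers of the glued disks, near which the map is a rotation. So they are non-elliptic fixed points of $G$, and $Z \cap \hat V$ is countable by Lemma \ref{lem_ushiki}.

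It follows that $\hat V \setminus Z$ is connected, so it lies in a single annulus $\mathcal A$. Since $\hat V \setminus \mathcal A$ is countable, each of the two fixed points in $\hat V$ is a whole component of the complement of $\mathcal A$. The point $\infty$ lies in a third component. But the complement of an open annulus in the sphere has two components.
\end{proof}

For $L \in SL(2,\bb{R})$ let $\rho(L) \in \bb{R}/\bb{Z}$ be the rotation number of its action on rays. Then $2\cos 2\pi\rho(L)$ equals $\tr L$ if $|\tr L| \le 2$, and equals $\pm 2$ if $\pm \tr L > 2$.

\begin{lem}[rigidity of rotation numbers]\label{lem_twist}
Let $F$ be admissible, with $F - L$ bounded on $\bb{R}^2$ for some $L \in SL(2,\bb{R})$, and let $O$ be a real fixed point. Suppose that $F$ does not have positive entropy. If $F$ has a second real fixed point, then $\rho(DF(O)) = 0$. If $|\tr L| \le 2$, then $\rho(DF(O)) = \rho(L)$.
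\end{lem}
\begin{proof}
\emph{Step 1: an annulus.} Blow up $O$ to its circle of directions $C_0$. If $|\tr L| \le 2$, add also the circle of directions at infinity $C_\infty$, on which $F$ extends by the action of $L$. Otherwise put $C_\infty = \emptyset$. Call the resulting connected surface $M$.

Attach a collar to $C_0$, on which the map is the product of $F|_{C_0}$ and the identity. If $C_\infty \ne \emptyset$, choose a path $L_s \in SL(2,\bb{R})$, $s \in [0,1)$, such that $L_0 = L$ and $L_s$ is conjugate to an irrational rotation for a sequence $s \to 0$. Attach a collar $C_\infty \times [0,1)$ on whose circles the map acts by $L_s$. Minimal circles then accumulate on $C_\infty$, so there is a Birkhoff connection between any two points of $C_\infty$. We have extended $F$ to a homeomorphism of an open annulus $\bb{A} \supset M$, isotopic to the identity.

This extension has no topological horseshoe $Y$. Otherwise, let $Y_0$ be the compact part of $Y$ outside $\bb{R}^2 \setminus \{O\}$. It lies in a union of invariant circles, so it has zero entropy. Extensions with fibers of bounded cardinality preserve entropy, so the subshift coding the points above $Y_0$ has zero entropy and omits some word. The sequences in which this word recurs with gaps below a large fixed bound form a subshift of positive entropy. The corresponding compact subset of $Y$ has positive entropy and misses $Y_0$, against the hypothesis. Hence Theorem \ref{theo_LT} applies.

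\emph{Step 2: a continuous function on $M$.} Let $S$ be the open invariant set of points of $M \setminus C_\infty$ having a neighborhood in $M$ with bounded orbit. By Poincar\'e recurrence, $\overline S$ consists of non-wandering points. Moreover $\overline S$ is compact. This is clear if $C_\infty \ne \emptyset$. If $|\tr L| > 2$, projecting on the eigendirections of $L$ shows that all bounded orbits lie in one disk.

If an open set has bounded forward orbit, almost all its points are recurrent, so its backward orbit lies in the closure of the forward one. The same holds with time reversed. So every neighborhood of a point of $M \setminus (S \cup C_\infty)$ has unbounded forward and backward orbits. Such a point has Birkhoff connections to and from $C_\infty$, or to and from the outer end of $\bb{A}$ if $C_\infty = \emptyset$. Therefore $M \setminus S$ lies in a single Birkhoff class. Let $\rho_*$ be the constant that Theorem \ref{theo_LT} assigns to it.

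Define $r = \rot$ on $S$ and $r = \rho_*$ on $M \setminus S$. This function is invariant, and it equals $\rot$ at every point of $M$ with relatively compact orbit. In particular it is continuous on $\overline S$, hence on $M$. Modulo $1$, it equals $\rho(DF(O))$ on $C_0$, $\rho(L)$ on $C_\infty$, and $0$ at any other fixed point. It remains to show that $r$ is constant.

\emph{Step 3: $r$ is constant.} Otherwise $r$ takes a value different from $\rho_*$ and from $\rho_0 = r(C_0)$. Take a boundary point of this level set, and a small disk $D$ around it. Then $D$ has bounded orbit, $r$ is not constant on $D$, and $\overline{r(D)}$ avoids $\rho_*$ and $\rho_0$. Let $U$ be the component of the orbit of $D$ that contains $D$. By recurrence, $U$ is invariant under an iterate $G$ of $F$. By continuity of $r$, we have $\overline U \subset S \setminus C_0$. Let $V$ be the filling of $U$ in $\bb{R}^2$. Since $\overline V \subset V \cup \overline U$, the set $\overline V$ has a neighborhood with bounded orbit.

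If $O \notin V$, then $V$ lifts to disjoint disks in the universal cover of $\bb{A}$, and the lift of $G$ shifts them by a fixed integer. All $G$-recurrent points of $V$ then have the same rotation number. They are dense in $D$, so $r$ is constant on $D$, which is false. Hence $O \in V$, and the annulus $V \setminus \{O\}$ contains $G$-recurrent points with different rotation numbers. Theorem \ref{theo_F} gives a second periodic point in $V$. By Lemma \ref{lem_disk}, $F$ has positive entropy, a contradiction.
\end{proof}

The lemmas combine into a criterion for planar maps.
\begin{theo}\label{theo_planar}
Let $F$ be admissible, with $F - L$ bounded on $\bb{R}^2$ for some $L \in SL(2,\bb{R})$. Then $F$ has a horseshoe if it has a real fixed point $O$ satisfying one of the following conditions:
\begin{enumerate}
\item[(i)] $|\tr L| < 2$ and $\tr DF(O) \ne \tr L$;
\item[(ii)] $\tr DF(O) < 2$ and there is a second real fixed point;
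\item[(iii)] $\tr DF(O) = 2$ and $O$ has index $1$.
\end{enumerate}
\end{theo}
\begin{proof}
By Theorem \ref{theo_K} it suffices to prove positive entropy. In case (i) we have $\rho(DF(O)) \ne \rho(L)$, and in case (ii) we have $\rho(DF(O)) \ne 0$, so Lemma \ref{lem_twist} applies. In case (iii), $O$ is a degenerate center by Lemma \ref{lem_flow}. Take two nested invariant curves from Lemma \ref{lem_center}, and apply Lemma \ref{lem_disk} to the interior of the inner one.
\end{proof}

We can now prove the main result. Recall the notation \eqref{abk}, \eqref{Delta}, and put $\tilde k = k$ if $a \ge 0$ and $\tilde k = -k$ if $a < 0$.
\begin{theo}\label{theo_main}
Let $\varepsilon_2 = 0$ and $|b| = 1$.
\begin{enumerate}
\item[(i)] If $\tilde k \notin [-\Delta, \Delta/\kappa]$, then \eqref{map} has a horseshoe. In particular, it has positive entropy and is Li-Yorke chaotic. The same holds for all parameters $(\alpha, \beta, \gamma, \sigma, \varepsilon_1, \varepsilon_2)$ in a neighborhood of the given ones in $\bb{R}^6$.
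\item[(ii)] If $\tilde k \in [-\Delta, \Delta/\kappa]$, then \eqref{map} has no bounded Li-Yorke pair, and has zero entropy on every compact invariant set.
\end{enumerate}
\end{theo}
\begin{proof}
By Remark \ref{rem_sym} we may assume $a \ge 0$. Part (ii) follows from Proposition \ref{prop_lyap}(i) and Theorem \ref{theo_K}. In part (i) we have $k \ne 0$, so Lemma \ref{lem_iso} applies. It suffices to find a horseshoe $\Lambda$ for $H$, because $\Lambda \times \Lambda$ then gives a horseshoe for $f$, and horseshoes persist.

Suppose first that $b = 1$ and $a < 2$. Then $H$ is a bounded perturbation of a linear map of trace $a$, and the origin is a fixed point of trace $a + k \ne a$. Theorem \ref{theo_planar}(i) applies.

In all other cases $a = \Delta + 1 + b$. The hypothesis on $k$ says that $g(x)/x$ takes negative values. It also takes positive values, because $\Delta \ge 0$ and $k \ne 0$. So the odd function $g$ changes sign at least three times, and in both directions. If $b = 1$, let $F$ be the map $H$ in the coordinates $(\xi_{n-1}, \xi_n - \xi_{n-1})$, and let $A(v) = v$. If $b = -1$, let $F = H^2$ and $A = g$. In both cases
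\[
F(u,v) = \big( u + A(v) \,, \ v + g(u + A(v)) \big) \,,
\]
which is admissible and is a bounded perturbation of an element of $SL(2,\bb{R})$.

Choose a zero $v_0$ where $A$ passes from negative to positive values, a zero $u_0$ where $g$ passes from positive to negative values, and another zero $u_1$ of $g$. Then $O = (u_0, v_0)$ and $(u_1, v_0)$ are fixed points, and
\[
\tr DF(O) = 2 + A'(v_0) g'(u_0) \le 2 \,.
\]
If the inequality is strict, Theorem \ref{theo_planar}(ii) applies. Otherwise we compute the index. The map $F - \mathrm{id}$ is the composition of the shear $(u,v) \mapsto (u + A(v), v)$, which fixes $O$, with $(u,v) \mapsto (A(v), g(u))$. The linear homotopy from the latter to $(v - v_0, u_0 - u)$ has no zero near $O$ other than $O$. So the index is $1$, and Theorem \ref{theo_planar}(iii) applies.
\end{proof}

The next theorem makes no assumption on the Jacobian.
\begin{theo}\label{theo_weak}
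Let $\varepsilon_2 = 0$ and fix $\alpha, \beta, \sigma, \varepsilon_1$. The following are equivalent:
\begin{enumerate}
\item[(i)] \eqref{map} has a horseshoe for every $\gamma \ne 0$;
\item[(ii)] \eqref{map} has a bounded Li-Yorke pair for a sequence of values $\gamma \to 0$;
\item[(iii)] either $b = 1$ and $|a| \le 2$, or $b = -1$ and $a = 0$.
\end{enumerate}
\end{theo}
\begin{proof}
Condition (iii) says that $|b| = 1$ and $\Delta = 0$. By Theorem \ref{theo_main}, it only remains to show that (ii) fails when $|b| \ne 1$. If $m_P > 0$, this is Proposition \ref{prop_small}. If $m_P = 0$, the polynomial $\lambda^2 - a\lambda + b$ has a root of modulus one. This root is real because $b \ne 1$, so $a = \pm(1 + b)$. Remark \ref{rem_sym} and Proposition \ref{prop_lyap}(ii) conclude the proof.
\end{proof}

For completeness we add a sufficient condition valid for all $\varepsilon_2$ and $b$. Its proof is the anti-integrable argument of \cite{AA}.
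\begin{prop}\label{prop_large}
If $|k| > \frac{3\pi}{2} M_P$, then \eqref{map} has a compact invariant set with entropy at least $\log 3$, and is Li-Yorke chaotic.
\end{prop}
\begin{proof}
For $(i_n) \in \{-1,0,1\}^{\bb{Z}}$ consider the compact convex set $\prod_n [\pi i_n - \frac\pi2, \pi i_n + \frac\pi2]$. The formula
\[
x_n \mapsto \pi i_n + (-1)^{i_n} \arcsin \Big( \frac1k \sum_{j=0}^4 P_j x_{n-2+j} \Big)
\]
maps it continuously into itself. By the Schauder-Tychonoff theorem there is a fixed point, which solves \eqref{rec4}. The solutions of \eqref{rec4} with $|x_n| \le 3\pi/2$ for all $n \in \bb{Z}$ form a compact invariant set. On it $|\sin x_n| < 1$, so the itinerary $(i_n)$ is well defined and continuous, and we have shown that every itinerary occurs. Theorem \ref{theo_K} gives the last claim.
\end{proof}

We point out three consequences.

First, in the regime $|\sigma| \to \infty$ of \cite{DC}, both $m_P$ and $M_P$ are asymptotic to $|b|$. By Propositions \ref{prop_small} and \ref{prop_large}, the infimum of the amplitudes $|\gamma|$ that produce Li-Yorke chaos lies between $(1 + o(1))|c\beta\sigma|$ and $(\frac{3\pi}{2} + o(1))|c\beta\sigma|$.

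Second, chaos needs neither a large parameter nor the perturbations $\varepsilon_1$, $\varepsilon_2$. For instance, the Ziegler map with $\alpha = \beta = \sigma = 1$ has a horseshoe for every $\gamma \ne 0$, and it keeps one for all sufficiently small $\varepsilon_1$, $\varepsilon_2$ of either sign.

Third, the web map \cite{ZSUC} with rotation angle $\vartheta \notin \pi\bb{Z}$ and kick strength $K$ is \eqref{rec2} with $b = 1$, $a = 2\cos\vartheta$ and $k = -K\sin\vartheta$. By the proof of Theorem \ref{theo_main}, it has a horseshoe for every $K \ne 0$, whether $\vartheta/\pi$ is rational or not.

\section{Conclusions}\label{sec_concl}
For the volume-preserving Ziegler map, a bounded Li-Yorke pair, positive entropy and a horseshoe all appear at the same explicit threshold (Theorem \ref{theo_main}). Among all Ziegler maps with $\beta\sigma \ne 0$, those that become chaotic on a compact set under arbitrarily weak forces are listed in Theorem \ref{theo_weak}, and they are chaotic under every nonzero force. The underlying criterion, Theorem \ref{theo_planar}, requires no small parameter and no non-degeneracy of periodic points.

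Some questions remain open. The negative parts of Theorems \ref{theo_main} and \ref{theo_weak} concern bounded orbits, and Li-Yorke pairs of unbounded orbits are excluded here only in the range of Proposition \ref{prop_small}. For $|b| \ne 1$ or $\varepsilon_2 \ne 0$ we have bounds on the threshold but not its exact value. The proof of Theorem \ref{theo_planar} is by contradiction, so it gives no lower bound for the entropy and no estimate of the neighborhood in Theorem \ref{theo_main}(i). Finally, we have not treated the modular and polynomial variants of \eqref{map} introduced in \cite{DC}.

\end{document}
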